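\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{\bf Real interpolation of Fredholm operators and of closed subspaces: complete criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give necessary and sufficient conditions for an operator
$A\colon (X_0,X_1)\to(Y_0,Y_1)$ to be Fredholm from $(X_0,X_1)_{\theta,q}$ to
$(Y_0,Y_1)_{\theta,q}$, in terms of dilation indices of the $K$-functional.
Asekritova, Kruglyak and Masty{\l}o obtained such a criterion for Banach couples when $A$ is
invertible on the endpoint spaces and $1\le q<\infty$. Here nothing is assumed about $A$, the couples may be
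quasi-Banach, and $0<q\le\infty$. In the same generality we characterize the operators with closed
range and the semi-Fredholm operators. It follows that closedness of the range is independent of $q$ and is an
open condition on $\theta$. As an application we solve the Lions--Magenes problem for the real method for arbitrary
closed subspaces, with no assumption on complementation or codimension.
\end{abstract}

\section{Introduction}

An operator may be Fredholm on both spaces of a couple and yet fail to have closed range on an
interpolation space. The classical example is the inclusion of $(L^2,H^1_0)$ in $(L^2,H^1)$ on an
interval, where the failure occurs at $\theta=1/2$. Lions and Magenes \cite[Chapter 1, Problem 18.5]{LM} asked when
interpolation of closed subspaces gives a closed subspace.

It is well understood that Fredholm properties survive small changes of the
interpolation parameter. This goes back to Shneiberg \cite{Sh}; see \cite{KaM,Kr,FG,AKM2} for later work on their
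dependence on the parameters and on the method. We consider a different question: to determine the
parameters for which a given operator is Fredholm, or has closed range, on the real interpolation spaces.
Asekritova, Kruglyak and Masty{\l}o \cite{AKM} posed it for operators that are Fredholm on the endpoint spaces,
and we answer it for all operators.

Throughout, $\vec X=(X_0,X_1)$ and $\vec Y=(Y_0,Y_1)$ are couples of real or complex quasi-Banach spaces.
We write $A\colon\vec X\to\vec Y$ for a linear map $X_0+X_1\to Y_0+Y_1$ that is bounded from $X_j$ to $Y_j$, $j=0,1$. We put
\[
K(t,x;\vec X)=\inf_{x=x_0+x_1}\big(\|x_0\|_{X_0}+t\|x_1\|_{X_1}\big),\qquad
J(t,x;\vec X)=\max\{\|x\|_{X_0},\,t\|x\|_{X_1}\}.
\]
For $0<\theta<1$ and $0<q\le\infty$, the space $\vec X_{\theta,q}$ is defined by the condition
$(2^{-n\theta}K(2^n,x;\vec X))_{n\in\Z}\in\ell_q$. The restriction of $A$ that maps $\vec X_{\theta,q}$ to
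$\vec Y_{\theta,q}$ is denoted by $A_{\theta,q}$. An operator is \emph{upper semi-Fredholm} if it has closed range and
finite-dimensional kernel, \emph{lower semi-Fredholm} if its range has finite codimension, and \emph{Fredholm} if it is both.

By the Aoki--Rolewicz theorem we may assume in the proofs that all endpoint quasi-norms are $p$-norms, that is,
$\|x+y\|^p\le\|x\|^p+\|y\|^p$. Here $0<p\le1$, and $p$ is taken no larger than any of the finitely many values of $q$ that occur in an argument.
In the proofs we also replace $K$ by the equivalent $p$-norm $\inf(\|x_0\|^p+t^p\|x_1\|^p)^{1/p}$.
We use three standard facts about $p$-Banach spaces (see \cite{KPR}): the open mapping theorem holds, an operator range of finite
codimension is closed, and the sum of a closed subspace and a finite-dimensional subspace is closed.
By \emph{Young's inequality} we mean $\ell_1*\ell_{q/p}\subset\ell_{q/p}$, applied to $p$-th powers of norms.
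The letters $C$ and $\eps$ denote positive constants that may change from line to line.

\section{Statement of the main results}

We first recall what is known. For an operator between Banach couples that is invertible on the endpoint spaces,
Asekritova and Kruglyak \cite{AK} characterized invertibility of $A_{\theta,q}$ by dilation indices of the kernel of $A$ in $X_0+X_1$.
In \cite{AKM}, an operator that is Fredholm on the endpoint spaces is factored through two quotient couples, and inequalities between indices in three
different couples are shown to be sufficient for $A_{\theta,q}$ to be Fredholm. Their necessity is proved when
$A$ is invertible on the endpoint spaces and $1\le q<\infty$ \cite[Theorem 2 and Corollary 1]{AKM}.

Let $A\colon\vec X\to\vec Y$ be arbitrary. Fix closed subspaces $M_j\subset Y_j$ such that
\[
A(X_j)+M_j=Y_j,\qquad j=0,1.
\]
The sum need not be direct, so $M_j=Y_j$ is always allowed. The \emph{extended kernel} of $A$ and its $K$-functional are
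\begin{gather}
N=\{v=(x,m_0,m_1)\in (X_0+X_1)\times M_0\times M_1;\ Ax+m_0+m_1=0\},\notag\\
K(t,v)=K(t,x;\vec X)+\|m_0\|_{Y_0}+t\|m_1\|_{Y_1}.\label{Kext}
\end{gather}
If $A$ is Fredholm on the endpoint spaces, one can take $M_0,M_1$ finite dimensional. If it is surjective on them, one can take
$M_0=M_1=\{0\}$, and then $N=\ker_{X_0+X_1}A$. For given $\theta$ and $q$ we set
\begin{gather*}
\|v\|_n=2^{-n\theta}K(2^n,v),\qquad n\in\Z,\\
V^0=V^0_{\theta,q}=\{v\in N;\ (\|v\|_n)_{n\le0}\in\ell_q\},\qquad
V^1=V^1_{\theta,q}=\{v\in N;\ (\|v\|_n)_{n\ge0}\in\ell_q\}.
\end{gather*}

We use the indices of \cite{AK,AKM}. Let $\Omega$ be a subspace of $N$. Then $\alpha(\Omega)$ is the supremum of those $\eta\in[0,1]$ for which
the first of the inequalities
\[
K(s,v)\le C(s/t)^\eta K(t,v),\qquad K(t,v)\le C(t/s)^\eta K(s,v)
\]
holds with one constant $C$ for all $v\in\Omega$ and $0<s\le t$. The infimum of those $\eta\in[0,1]$ for which the second one holds is $\beta(\Omega)$.
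Restricting to $s\le t\le1$ gives $\alpha_0,\beta_0$, and restricting to $1\le s\le t$ gives $\alpha_\infty,\beta_\infty$.
The indices of a quotient $N/V$ are defined in the same way from $K(t,v+V)=\inf_{z\in V}K(t,v-z)$.

\begin{theorem}\label{T1}
Let $A\colon\vec X\to\vec Y$ be any operator, $0<\theta<1$ and $0<q\le\infty$. Then $A_{\theta,q}$ is Fredholm if and only if
\begin{itemize}
\item[\rm a)] $V^0\cap V^1$ and $N/(V^0+V^1)$ are finite dimensional;
\item[\rm b)] $\beta_\infty(V^1)<\theta<\alpha_0(V^0)$;
\item[\rm c)] $\beta_0(N/V^0)<\theta<\alpha_\infty(N/V^1)$.
\end{itemize}
In this case the two spaces in {\rm a)} are isomorphic to the kernel and the cokernel of $A_{\theta,q}$. Moreover, for every $0<r\le\infty$ the interval
\[
I=\big(\max\{\beta_\infty(V^1),\beta_0(N/V^0)\},\ \min\{\alpha_0(V^0),\alpha_\infty(N/V^1)\}\big)
\]
is the connected component containing $\theta$ of the set $\{\eta;\ A_{\eta,r}\text{ is Fredholm}\}$, and $V^j_{\eta,r}=V^j$ for $\eta\in I$, $j=0,1$.
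\end{theorem}

For Banach couples the quotients in c) can be replaced by subspaces of $N$; see Lemma \ref{compl} and the remark after it.
The following special cases show that the three sufficient conditions of \cite[Theorem 1]{AKM} are always necessary.

\begin{corollary}\label{C1}
Let $A\colon\vec X\to\vec Y$ be any operator. In {\rm(i)} and {\rm(ii)} suppose that $\dim N=d<\infty$.
\begin{itemize}
\item[\rm(i)] $A_{\theta,q}$ is surjective with $d$-dimensional kernel if and only if $\beta_\infty(N)<\theta<\alpha_0(N)$.
\item[\rm(ii)] $A_{\theta,q}$ is injective with range of codimension $d$ if and only if $\beta_0(N)<\theta<\alpha_\infty(N)$.
\item[\rm(iii)] $A_{\theta,q}$ is invertible if and only if $N=V^0+V^1$ and $\beta(V^1)<\theta<\alpha(V^0)$.
\end{itemize}
\end{corollary}

The next theorem allows both the kernel and the cokernel to be infinite dimensional. Consider the following condition.
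\begin{itemize}
\item[(R)] \emph{There are $C,\eps>0$ such that for every $v\in N$ and all integers $a<b$ one can find $z\in N$ with}
\begin{equation}\label{R}
\|\chi_{(a,b]}(n)\,v-z\|_n\le C\,2^{-\eps\min\{|n-a|,\,|n-b|\}}\big(\|v\|_a+\|v\|_b\big),\qquad n\in\Z.
\end{equation}
\end{itemize}

\begin{theorem}\label{T2}
Let $A\colon\vec X\to\vec Y$ be any operator, $0<\theta<1$ and $0<q\le\infty$. Then $A_{\theta,q}$ has closed range if and only if {\rm(R)} holds.
The set of such $\theta$ is open and does not depend on $q$. If {\rm(R)} holds, then
\[
\dim\ker A_{\theta,q}=\dim (V^0\cap V^1),\qquad \dim \vec Y_{\theta,q}/A(\vec X_{\theta,q})=\dim N/(V^0+V^1),
\]
and these two elements of $\{0,1,\dots,\infty\}$ do not depend on $q$. In particular, $A_{\theta,q}$ is upper {\rm(}lower{\rm)} semi-Fredholm if and only if
{\rm(R)} holds and $V^0\cap V^1$ {\rm(}respectively $N/(V^0+V^1)${\rm)} is finite dimensional.
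\end{theorem}

We turn to the Lions--Magenes problem. Subspaces of codimension one were studied by L\"ofstr\"om \cite{Lo}, Ivanov and Kalton \cite{IK}, and
Astashkin and Sunehag \cite{AS}. For complemented subspaces, \cite{ACK} decides when $\vec X_{\theta,q}=\vec Y_{\theta,q}$, and \cite{AKM} decides, for $q<\infty$,
when $\vec X_{\theta,q}$ is closed and of finite codimension. Recently Audiard \cite{Au} treated subspaces of infinite codimension in ordered couples,
under homogeneity assumptions on the quotient $J$-functional
\[
\widetilde J(t,y)=\inf_{x\in X_0\cap X_1}J(t,y-x;\vec Y),\qquad y\in Y_0\cap Y_1
\]
(compare also Janson \cite{Ja}). This functional turns out to decide the problem in all cases.

\begin{theorem}\label{T3}
Let $X_j$ be a closed subspace of $Y_j$, $j=0,1$, and let $0<\theta<1$, $0<q\le\infty$. Then $\vec X_{\theta,q}$ is closed in $\vec Y_{\theta,q}$ if and only if
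there is $\lambda>1$ such that
\begin{equation}\label{LM}
2\widetilde J(t,y)\le\max\big\{\lambda^{\theta}\widetilde J(t/\lambda,y),\ \lambda^{-\theta}\widetilde J(\lambda t,y)\big\},
\qquad t>0,\quad y\in Y_0\cap Y_1 .
\end{equation}
The set of such $\theta$ is open, and every open subset of $(0,1)$ arises in this way.
\end{theorem}

The proofs rest on Proposition \ref{red}, which replaces $A_{\theta,q}$ by a difference operator on $N$-valued sequences.
The papers \cite{IK,AK,AKM} use the scalar operator ``shift minus identity'' attached to a single vector; we treat all of $N$ at once.
After this reduction, Theorem \ref{T1} becomes a version of the principle that a difference or differential operator is Fredholm exactly when there are
exponential dichotomies on both half-lines (Palmer \cite{Pa}; see Latushkin and Tomilov \cite{LT} for infinite dimensions). We prove the version we need,
since it involves varying quasi-norms and all $q$. Condition \eqref{LM} is an analogue of uniform expansivity \cite{He}, and the use of slowly varying cut-offs
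is borrowed from the theory of band operators (see, e.g., \cite{ABK}). The bare stability of the (semi-)Fredholm property in $\theta$ and $q$
belongs to the work cited in the Introduction and is not claimed as new. To our knowledge the three criteria are new, and so is the stability of the closed range property.

\section{Some general results}

\subsection{Passing to a surjective operator}

We use the construction of \cite{ACK} and \cite[Lemma 1]{AKM}, observing that it needs neither closed ranges nor direct sums. Let
\[
\widetilde X_0=X_0\times M_0\times\{0\},\qquad \widetilde X_1=X_1\times\{0\}\times M_1,\qquad \widetilde A(x,m_0,m_1)=Ax+m_0+m_1 .
\]
Then $\widetilde A$ maps $\widetilde X_j$ onto $Y_j$, and its kernel in $\widetilde X_0+\widetilde X_1$ is $N$. The $K$-functional of
$(\widetilde X_0,\widetilde X_1)$ is equivalent to the right-hand side of \eqref{Kext}. If its product with $t^{-\theta}$ is bounded on $(0,\infty)$, then $m_0=m_1=0$. Hence
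$(\widetilde X_0,\widetilde X_1)_{\theta,q}=\vec X_{\theta,q}\times\{0\}\times\{0\}$ and $\widetilde A_{\theta,q}=A_{\theta,q}$.
So in the proofs of Theorems \ref{T1} and \ref{T2} we may and do assume that $A$ is surjective on the endpoint spaces and $N=\ker_{X_0+X_1}A$.

\subsection{The difference operator}

By a \emph{scale} we mean a vector space $G$ with complete $p$-norms $\|\cdot\|_n$, $n\in\Z$, such that
\begin{equation}\label{growth}
\|v\|_{n\pm1}\le2\|v\|_n .
\end{equation}
The spaces $X_0+X_1$, $Y_0+Y_1$ and $N$ are scales under $2^{-n\theta}K(2^n,\cdot)$. Let $E_q(G)$ be the $p$-Banach space of $G$-valued sequences $u=(u_n)_{n\in\Z}$ with
$\|u\|=\|(\|u_n\|_n)_n\|_{\ell_q}<\infty$. On it we consider the bounded operator
\[
(Du)_n=u_{n+1}-u_n .
\]
We identify a vector with the corresponding constant sequence. Thus the kernel of $D$ is $\vec X_{\theta,q}$ in $E_q(X_0+X_1)$, and is $V^0\cap V^1$ in $E_q(N)$.

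\begin{proposition}\label{red}
The operators $A_{\theta,q}$ and $D\colon E_q(N)\to E_q(N)$ have the same kernel and linearly isomorphic cokernels. One of them has closed range if and only if the other has.
\end{proposition}

\begin{proof}
Both kernels equal $N\cap\vec X_{\theta,q}$. By the open mapping theorem on the endpoint spaces, for all $y\in Y_0+Y_1$ and $t>0$ there is $x$ with $Ax=y$ and $K(t,x)\le CK(t,y)$.
So $A$, acting coordinatewise, maps $E_q(X_0+X_1)$ onto $E_q(Y_0+Y_1)$. Its kernel is $E_q(N)$, and it commutes with $D$.

The operator $D$ is surjective on $E_q(X_0+X_1)$. Indeed, given $w$, write $w_k=w_k^0+w_k^1$ with
$\|w_k^0\|_{X_0}+2^k\|w_k^1\|_{X_1}\le CK(2^k,w_k)$, and put $x_n=\sum_{k<n}w_k^0-\sum_{k\ge n}w_k^1$. Then $Dx=w$ and
\[
\|x_n\|_n^p\le C\sum_{k<n}2^{-(n-k)\theta p}\|w_k\|_k^p+C\sum_{k\ge n}2^{-(k-n)(1-\theta)p}\|w_k\|_k^p ,
\]
so $x\in E_q(X_0+X_1)$ by Young's inequality.

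Consider the closed subspace $H=\{x\in E_q(X_0+X_1);\ ADx=0\}$. By the two surjectivity statements, the maps
\[
A\colon H\to\vec Y_{\theta,q},\qquad D\colon H\to E_q(N)
\]
are onto, hence open. Their kernels are $E_q(N)$ and $\vec X_{\theta,q}$, respectively. Therefore the preimage of $A(\vec X_{\theta,q})$ under the first map and the preimage of $D(E_q(N))$ under the second
both equal $H_0=\vec X_{\theta,q}+E_q(N)$. So both cokernels are isomorphic to $H/H_0$, and each range is closed exactly when $H_0$ is.
\end{proof}

In the rest of this section $N$ is an arbitrary scale and $E_q=E_q(N)$. Let $E_q^+$ and $E_q^-$ be the analogous spaces of sequences indexed by $n\ge0$ and $n\le0$, and let $D^+$ and $D^-$ be the
difference operators on them. The values of $D^-$ are indexed by $n\le-1$. We have $\ker D^-=V^0$ and $\ker D^+=V^1$. The reflection $n\mapsto-n$
turns statements about $D^+$ and $V^1$ into statements about $D^-$ and $V^0$, so we prove only the former.

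\subsection{Localization}

\begin{lemma}\label{loc}
Suppose that $D$ has closed range in $E_q$. Then there are $C,\eps>0$ with the following property. If $u\in E_q$ and $Du$ vanishes outside a nonempty set $S\subset\Z$, then there is $z\in N$ such that
\[
\|u_n-z\|_n\le C\,2^{-\eps\dist(n,S)}\|Du\|\qquad\text{for all }n .
\]
The same holds for $D^+$ on $E_q^+$.
\end{lemma}

\begin{proof}
The proof is the same in both cases. There is $B$ such that every $f\in E_q$ differs by a constant sequence from some $f'\in E_q$ with $\|f'\|\le B\|Df\|$.
Fix an integer $L\ge2B$, and put $d(n)=\dist(n,S)$ and $s_j=j(L+1)$. Let $\phi_j(n)$ equal $0$ if $d(n)\le s_j+1$, equal $1$ if $d(n)\ge s_{j+1}$, and be affine in $d(n)$ in between.
Then $|\phi_j(n+1)-\phi_j(n)|\le1/L$. Define
\[
u^0=u',\qquad u^{j+1}=(\phi_ju^j)' .
\]
We claim that $(Du^j)_n=0$ whenever $d(n)>s_j$, and that $\|u^j\|\le2^{-j}B\|Du\|$. This is clear for $j=0$. If it holds for $j$, then $\phi_j(n+1)(Du^j)_n=0$ for all $n$, and so
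\[
(Du^{j+1})_n=(D(\phi_ju^j))_n=\big(\phi_j(n+1)-\phi_j(n)\big)u^j_n .
\]
This vanishes for $d(n)>s_{j+1}$, and $\|u^{j+1}\|\le(B/L)\|u^j\|\le\frac12\|u^j\|$. The claim follows.

Let $g=\sum_{j\ge0}(1-\phi_j)u^j$; the series converges in $E_q$. Since $D((1-\phi_j)u^j)=Du^j-Du^{j+1}$, we have $Dg=Du$. Hence $g=u-z$ for some $z\in N$.
Only the terms with $s_{j+1}>d(n)$ contribute to $g_n$, which gives the estimate with $\eps=1/(L+1)$.
\end{proof}

\subsection{The half-lines}

\begin{lemma}\label{half}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $D^+$ has closed range in $E_q^+$ for some $q$.
\item[\rm(ii)] There are $C,\eps>0$ such that for every $n\ge0$ each $v\in N$ can be written as $v=v'+v''$ with
\begin{equation}\label{G}
\|v'\|_m\le C2^{-\eps(n-m)}\|v\|_n\quad(0\le m\le n),\qquad \|v''\|_m\le C2^{-\eps(m-n)}\|v\|_n\quad(m\ge n).
\end{equation}
\item[\rm(iii)] $D^+$ is surjective on $E_q^+$ for every $q$.
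\end{itemize}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Apply Lemma \ref{loc} to $u=\chi_{[0,n]}v$ and $S=\{n\}$, and take $v'=v-z$, $v''=z$. For $v''$ and $m=n$ use \eqref{growth}.

(ii)$\Rightarrow$(iii). Given $w\in E_q^+$, decompose $w_n=w_n'+w_n''$ at the point $n$ and put $u_m=\sum_{0\le n<m}w_n''-\sum_{n\ge m}w_n'$.
Then $D^+u=w$, and $u\in E_q^+$ by Young's inequality.

The implication (iii)$\Rightarrow$(i) is trivial.
\end{proof}

Note that $v''\in V^1$ in \eqref{G}. Let $e_nv$ denote the sequence with $v$ in position $n$ and zeros elsewhere.

\begin{lemma}\label{glue}
The map $v\mapsto e_0v$ induces an injection $\iota\colon N/(V^0+V^1)\to E_q/D(E_q)$, whose image contains the classes of all finitely supported sequences.
If $D^+$ and $D^-$ are surjective, then $\iota$ is bijective. If $D$ is lower semi-Fredholm for some $q$, then $D^\pm$ are surjective, and $\iota$ is bijective, for every $q$.
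\end{lemma}

\begin{proof}
The equation $Du=e_0v$ says that $u$ equals a constant $v^0$ for $n\le0$ and a constant $v^1$ for $n\ge1$, with $v=v^1-v^0$. So it is solvable in $E_q$ exactly when $v\in V^0+V^1$.
Also $e_{n-1}v-e_nv=D(e_nv)$. This proves the first assertion.

If $D^\pm$ are surjective and $w\in E_q$, solve $D^\pm u^\pm=w$ on the two half-lines. Let $u_n=u^-_n$ for $n\le0$ and $u_n=u_n^+$ for $n\ge1$. Then $w-Du$ is supported at $0$, so $\iota$ is onto.

Finally, restriction to a half-line is surjective and intertwines $D$ with $D^\pm$. If the range of $D$ has finite codimension, so do the ranges of $D^\pm$.
They are then closed, and Lemma \ref{half} applies.
\end{proof}

\section{Proof of Theorem \ref{T1} (sufficiency)}

Put $|v|_n=\inf_{z\in V^1}\|v-z\|_n$. Since $K(t,\cdot)$ is nondecreasing in $t$ and $K(t,\cdot)/t$ is nonincreasing, the indices can be computed along the powers of $2$. Thus the inequalities
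$\beta_\infty(V^1)<\theta$ and $\theta<\alpha_\infty(N/V^1)$ mean, respectively, that for some $C,\eps>0$ and all $0\le m\le n$,
\begin{align}
\|v\|_n&\le C2^{-\eps(n-m)}\|v\|_m,&& v\in V^1,\label{st}\\
|v|_m&\le C2^{-\eps(n-m)}|v|_n,&& v\in N.\label{unst}
\end{align}
The other two inequalities in b) and c) are the reflections of these. Note that \eqref{st} passes to limits in $N$, and therefore implies that $V^1$ is closed.

\begin{lemma}\label{dich}
Conditions \eqref{st} and \eqref{unst} imply the decomposition property \eqref{G}.
\end{lemma}

\begin{proof}
Fix $v\ne0$ and $n\ge0$. By \eqref{unst} there are $v_0,\dots,v_n\in v+V^1$ with $v_n=v$ and $\|v_j\|_j\le C2^{-\eps(n-j)}\|v\|_n$.
The differences $d_j=v_j-v_{j+1}$ lie in $V^1$ and satisfy $\|d_j\|_j\le C2^{-\eps(n-j)}\|v\|_n$ by \eqref{growth}.
Take $v'=v_0$. For $0\le m\le n$ we have $v'=v_m+\sum_{0\le j<m}d_j$, so by \eqref{st}
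\[
\|v'\|_m^p\le C\sum_{0\le j\le m}2^{-\eps p(m-j)}2^{-\eps p(n-j)}\|v\|_n^p\le C2^{-\eps p(n-m)}\|v\|_n^p .
\]
The vector $v''=v-v'$ lies in $V^1$ and $\|v''\|_n\le C\|v\|_n$. So the second estimate in \eqref{G} follows from \eqref{st}.
\end{proof}

Assume a), b) and c). By Lemmas \ref{dich} and \ref{half}, $D^+$ and $D^-$ are surjective. By Lemma \ref{glue}, the cokernel of $D$ is isomorphic to $N/(V^0+V^1)$. Its kernel is $V^0\cap V^1$.
Proposition \ref{red} now shows that $A_{\theta,q}$ is Fredholm, with the stated kernel and cokernel.

\section{Proof of Theorem \ref{T1} (necessity)}

\subsection{The conditions a), b) and c)}

Let $A_{\theta,q}$ be Fredholm. Then $D$ is Fredholm by Proposition \ref{red}. Hence $V^0\cap V^1=\ker D$ is finite dimensional, and so is $N/(V^0+V^1)$ by Lemma \ref{glue}. This is a).
By Lemmas \ref{glue} and \ref{half}, the decompositions \eqref{G} exist.

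Since $v''\in V^1$, we have $|v|_m\le\|v'\|_m\le C2^{-\eps(n-m)}\|v\|_n$ for $0\le m\le n$. Replacing $v$ by $v-z$ and taking the infimum over $z\in V^1$ gives \eqref{unst}.

To prove \eqref{st}, give $V^0=\ker D^-$ and $V^1=\ker D^+$ the complete $p$-norms of $E_q^-$ and $E_q^+$. By a), the addition map $\sigma\colon V^0\times V^1\to N$ is Fredholm,
so it is an open map onto a closed subspace of $N$. The preimage $\sigma^{-1}(V^1)=(\{0\}\times V^1)+\ker\sigma$ is closed, because $\ker\sigma$ is finite dimensional. Hence $V^1$ is closed in $N$.
By the open mapping theorem its two topologies coincide, and in particular
\begin{equation}\label{bdd}
\|v\|_k\le C\|v\|_0,\qquad v\in V^1,\quad k\ge0 .
\end{equation}

Now let $v\in V^1$ and $k\ge n\ge0$, and decompose $v$ at the point $n$ as in \eqref{G}. Then $v'=v-v''\in V^1$, and \eqref{bdd} gives
$\|v'\|_k\le C\|v'\|_0\le C2^{-\eps n}\|v\|_n$. Therefore
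\[
\|v\|_k\le C\big(2^{-\eps n}+2^{-\eps(k-n)}\big)\|v\|_n .
\]
So there is $L$ such that $\|v\|_{n+L}\le\frac12\|v\|_n$ for all $v\in V^1$ and $n\ge L$. Together with \eqref{growth}, this yields \eqref{st}. By reflection, all of b) and c) hold.

\subsection{The interval $I$}\label{interval}

Let $\beta_\infty(V^1)<\eta<\alpha_\infty(N/V^1)$ and $0<r\le\infty$. The first inequality gives $V^1\subset V^1_{\eta,r}$. If $v\notin V^1$, then $K(1,v+V^1)>0$ because $V^1$ is closed,
and the second inequality gives $t^{-\eta}K(t,v)\to\infty$ as $t\to\infty$. Thus $V^1_{\eta,r}=V^1$. In the same way $V^0_{\eta,r}=V^0$ if $\beta_0(N/V^0)<\eta<\alpha_0(V^0)$.

Consequently, for $\eta\in I$ the operator $A_{\eta,r}$ is Fredholm, and the interval attached to $(\eta,r)$ is again $I$. So the set of Fredholm parameters does not depend on $r$,
and these open intervals form a partition of it. They are therefore its components. The proof of Theorem \ref{T1} is complete.\qed

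\subsection{Complements and the proof of Corollary \ref{C1}}

\begin{lemma}\label{compl}
Assume {\rm b)}, and let $N=V^0\oplus U^0=V^1\oplus U^1$ with $U^0,U^1$ closed. Then {\rm c)} is equivalent to $\beta_0(U^0)<\theta<\alpha_\infty(U^1)$.
\end{lemma}

\begin{proof}
Assume \eqref{unst}. Using Lemma \ref{dich}, decompose $u\in U^1$ at the point $n$ as $u=u'+u''$. The component of $u'$ in $V^1$ is $-u''$, and the projection onto $V^1$ along $U^1$ is bounded.
Hence, by \eqref{st},
\[
\|u''\|_m\le C\|u''\|_0\le C\|u'\|_0\le C2^{-\eps n}\|u\|_n,\qquad m\ge 0 .
\]
It follows that $\|u\|_m\le C2^{-\eps(n-m)}\|u\|_n$ for $0\le m\le n$, that is, $\theta<\alpha_\infty(U^1)$.

Conversely, assume $\theta<\alpha_\infty(U^1)$. Choose $L$ so that $\|u\|_{n+L}^p\ge2\|u\|_n^p$ and $\|z\|_{n+L}\le\|z\|_n$ for all $u\in U^1$, $z\in V^1$ and $n\ge0$. Then
\[
2\|u\|_n^p\le\|u-z\|_{n+L}^p+\|z\|_n^p\le(2^{Lp}+1)\|u-z\|_n^p+\|u\|_n^p .
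\]
So $|u|_n\le\|u\|_n\le C|u|_n$ for $u\in U^1$, uniformly in $n\ge0$, and \eqref{unst} follows.
\end{proof}

For Banach couples such complements exist whenever a) and b) hold. Indeed, write $V^j=(V^0\cap V^1)\oplus W^j$ with $W^j$ closed, and $N=(V^0+V^1)\oplus\widetilde V$. Then c) takes the form
\[
\beta_0(W^1\oplus\widetilde V)<\theta<\alpha_\infty(W^0\oplus\widetilde V).
\]

\begin{proof}[Proof of Corollary \ref{C1}]
In (i), each side of the equivalence forces $V^0=V^1=N$. Then c) is automatic and b) is the stated inequality. In (ii), each side forces $V^0=V^1=\{0\}$.
Then b) is automatic and c) is the stated inequality. In (iii), each side implies b) and $N=V^0\oplus V^1$, and both summands are closed by b).
Apply Lemma \ref{compl} with $U^0=V^1$ and $U^1=V^0$, and use $\alpha=\min\{\alpha_0,\alpha_\infty\}$ and $\beta=\max\{\beta_0,\beta_\infty\}$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

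Let $N$ be any scale. Denote by $Z$ the space of those $z\in N$ for which $\|z\|_n$ decays exponentially as $|n|\to\infty$, and by $\overline Z$ its closure in $N$.

\begin{lemma}\label{avg}
Given $C,\eps>0$, there is an integer $L=L(C,\eps,p)\ge1$ with the following property. Suppose that {\rm(R)} holds with these constants for all pairs with $b-a=L$.
Then, for every $q\ge p$, the operator $D$ has closed range in $E_q$, and its kernel is contained in $\overline Z$.
\end{lemma}

\begin{proof}
In this proof $C$ and $\eps$ are fixed. Let $u\in E_q$ and put
\[
\varphi_m=\|u_m\|_m^p,\qquad h_m=2^{Lp}\sum_{m\le k<m+L}\|(Du)_k\|_k^p,\qquad \kappa(j)=2^{-\eps p|j|}+2^{-\eps p|j-L|}.
\]
The number $s=\sum_{j\in\Z}\kappa(j)$ does not depend on $L$. By \eqref{growth}, $\|u_n-u_m\|_n^p\le h_m$ for $m<n\le m+L$.
Let $z^m$ be given by \eqref{R} for $v=u_m$, $a=m$, $b=m+L$. Then $z^m\in Z$, and for all $n$
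\[
\|\chi_{(m,m+L]}(n)\,u_n-z^m\|_n^p\le\chi_{(m,m+L]}(n)\,h_m+C^p\kappa(n-m)\,(\varphi_m+\varphi_{m+L}+h_m).
\]
The sequences $\varphi$ and $h$ are bounded, so for fixed $n$ the right-hand side is summable in $m$. Hence the series $z=L^{-1}\sum_mz^m$ converges in $N$, and $z\in\overline Z$.
Every $n$ lies in exactly $L$ of the intervals $(m,m+L]$, so
\[
u_n-z=\frac1L\sum_{m\in\Z}\big(\chi_{(m,m+L]}(n)\,u_n-z^m\big).
\]
By Young's inequality,
\[
\|u-z\|^p\le L^{-p}\big(2C^ps\,\|u\|^p+(L+C^ps)\|h\|_{\ell_{q/p}}\big),\qquad\text{where }\ \|h\|_{\ell_{q/p}}\le L2^{Lp}\|Du\|^p .
\]
Choose $L$ with $2C^psL^{-p}\le\frac12$. Then $z\in\ker D$ and, with $C'$ independent of $u$,
\begin{equation}\label{contr}
\|u-z\|^p\le\tfrac12\|u\|^p+C'\|Du\|^p .
\end{equation}
Applying \eqref{contr} to all elements of $u+\ker D$ gives $\dist(u,\ker D)^p\le2C'\|Du\|^p$. So the range is closed. If $Du=0$, iterating \eqref{contr} shows that $u$ is a limit of elements of $\overline Z$.
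\end{proof}

\begin{proposition}\label{closed}
For any scale and any $q$, the operator $D$ has closed range in $E_q$ if and only if {\rm(R)} holds.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma \ref{avg}. For necessity, apply Lemma \ref{loc} to $u=\chi_{(a,b]}v$ and $S=\{a,b\}$, noting that $Du=e_av-e_bv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Propositions \ref{red} and \ref{closed} give the criterion, and (R) does not involve $q$. From now on assume that (R) holds at $\theta$ with constants $C,\eps$.

\emph{Openness.} Let $L=L(2C,\eps/2,p)$ and $\delta=|\eta-\theta|\le\min\{\eps/2,1/L\}$. Passing from $\theta$ to $\eta$ multiplies $\|\cdot\|_n$ by $\omega_n=2^{n(\theta-\eta)}$.
If $b-a=L$ and $d=\min\{|n-a|,|n-b|\}$, then
\[
\omega_n\le2^{\delta(d+L)}\min\{\omega_a,\omega_b\}\le2\cdot2^{\eps d/2}\min\{\omega_a,\omega_b\}.
\]
So at $\eta$ the inequality \eqref{R} holds for $b-a=L$ with constants $2C$, $\eps/2$. By Lemma \ref{avg} and Proposition \ref{red}, $A_{\eta,q}$ has closed range.

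\emph{The kernel.} By Lemma \ref{avg}, $Z\subset V^0_{\theta,q}\cap V^1_{\theta,q}\subset\overline Z$ for every $q$. So these intersections are either all infinite dimensional, or all equal to the finite-dimensional space $Z$.

\emph{The cokernel.} Let $v\in V^0_{\theta,q}$ and apply Lemma \ref{loc} to $\chi_{(-\infty,0]}v$ and $S=\{0\}$. We obtain $v=(v-z)+z$, where the first term decays exponentially at $-\infty$ and the second at $+\infty$.
The same argument applies to $V^1_{\theta,q}$. Hence $V^0_{\theta,q}+V^1_{\theta,q}$ does not depend on $q$.

If this sum has infinite codimension, then so has the range of $D$, by Lemma \ref{glue}. Suppose its codimension is finite, and take $q=1$. Finitely supported sequences are dense in $E_1$,
so the image of $\iota$ is a dense finite-dimensional subspace of the Hausdorff space $E_1/D(E_1)$. Thus $D$ is lower semi-Fredholm on $E_1$, and by Lemma \ref{glue} the map $\iota$ is bijective for every $q$.
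Proposition \ref{red} transfers these conclusions to $A_{\theta,q}$.
\end{proof}

\section{Applications and concluding remarks}

\subsection{The Lions--Magenes problem}

\begin{proof}[Proof of Theorem \ref{T3}]
The space $G=(Y_0\cap Y_1)/(X_0\cap X_1)$ is a scale under $\|[y]\|_n=2^{-n\theta}\widetilde J(2^n,y)$. Let $F(\vec Y)=E_q(Y_0\cap Y_1)$, where the scale is given by $2^{-n\theta}J(2^n,\cdot)$,
and define $F(\vec X)$ in the same way. The natural map $\pi\colon F(\vec Y)\to E_q(G)$ is onto, has kernel $F(\vec X)$, and commutes with $D$.

By the equivalence theorem \cite[Section 3.11]{BL}, the map $\Sigma w=\sum_nw_n$ is bounded from $F(\vec Y)$ onto $\vec Y_{\theta,q}$. Its kernel is $D(F(\vec Y))$. Indeed, $\Sigma D=0$ by telescoping.
If $\Sigma w=0$, put
\[
u_n=\sum_{k<n}w_k=-\sum_{k\ge n}w_k .
\]
Estimating the first series in $Y_0$ and the second in $Y_1$, as in Proposition \ref{red}, gives $u\in F(\vec Y)$; and $Du=w$. The same statements hold for $\vec X$. It follows that
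\[
\Sigma^{-1}(\vec X_{\theta,q})=F(\vec X)+D(F(\vec Y))=\pi^{-1}\big(D(E_q(G))\big).
\]
Hence $\vec X_{\theta,q}$ is closed in $\vec Y_{\theta,q}$ if and only if $D$ has closed range in $E_q(G)$.

Moreover, $D$ is injective on $E_q(G)$. For if $u\in F(\vec Y)$ and $Du\in F(\vec X)$, then $\Sigma Du=0$ gives $Du=Du'$ with $u'\in F(\vec X)$. Since $F(\vec Y)$ contains no nonzero constant sequence, $u=u'$.

Next we show that \eqref{LM} is equivalent to the following condition, which is unaffected by equivalent renormings:
\begin{equation}\label{T}
\text{for every $\delta>0$ there is $L\ge1$ with }\ \|g\|_n\le\delta\max\{\|g\|_{n-L},\|g\|_{n+L}\},\quad g\in G,\ n\in\Z.
\end{equation}
With $f(t)=t^{-\theta}\widetilde J(t,y)$, inequality \eqref{LM} reads $2f(t)\le\max\{f(t/\lambda),f(\lambda t)\}$. If $f(\lambda t)\ge2f(t)>0$, the same inequality at the point $\lambda t$ forces $f(\lambda^2t)\ge2f(\lambda t)$,
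and similarly in the other direction. Hence $2^kf(t)\le\max\{f(\lambda^{-k}t),f(\lambda^kt)\}$ for all $k\ge1$. When $t$ changes by a factor of at most $2$, so does $f$.
Therefore \eqref{LM} implies \eqref{T}, and \eqref{T} with $\delta=1/8$ implies \eqref{LM} with $\lambda=2^L$.

Suppose that $D$ has closed range in $E_q(G)$. By Proposition \ref{closed}, (R) holds in $G$. The vector $z$ in \eqref{R} decays exponentially, so it lies in $\ker D=\{0\}$. Taking $a=n-L$ and $b=n+L$ gives \eqref{T}.

Conversely, assume \eqref{T} and take $\delta^p=1/4$. For $u\in E_q(G)$ we get
\begin{align*}
\|u_n\|_n^p&\le\tfrac14\big(\|u_n\|_{n-L}^p+\|u_n\|_{n+L}^p\big)\\
&\le\tfrac14\big(\|u_{n-L}\|_{n-L}^p+\|u_{n+L}\|_{n+L}^p\big)+2^{Lp}\sum_{|k-n|\le L}\|(Du)_k\|_k^p .
\end{align*}
Taking $\ell_{q/p}$-norms gives $\|u\|^p\le\frac12\|u\|^p+C\|Du\|^p$, so the range is closed. This proves the criterion. Openness follows from Theorem \ref{T2} applied to the inclusion $\vec X\to\vec Y$.

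Finally, let $\Gamma$ be a relatively closed subset of $(0,1)$. Let $X_0=Y_0=\ell_1(\Gamma\times\Z_+)$, let $Y_1$ have the norm $\sum_{\sigma,k}2^k|y_{\sigma,k}|$, and let $X_1\subset Y_1$ be the common kernel of the functionals
$\psi_\sigma(y)=\sum_{k\ge0}2^{k\sigma}y_{\sigma,k}$, $\sigma\in\Gamma$. With absolute constants,
\[
\widetilde J(t,y)\approx\sum_{\sigma\in\Gamma}|\psi_\sigma(y)|\inf_{k\ge0}2^{-k\sigma}(1+t2^k)\approx\sum_{\sigma\in\Gamma}|\psi_\sigma(y)|\,(t^\sigma+t).
\]
If $\theta\notin\Gamma$, then $\rho=\dist(\theta,\Gamma\cup\{1\})>0$ and $\lambda^\rho f(t)\le C(f(t/\lambda)+f(\lambda t))$ for all $\lambda>1$. So \eqref{LM} holds for large $\lambda$.
If $\theta\in\Gamma$, take $y$ with $\psi_\theta(y)=1$ and $\psi_\sigma(y)=0$ for $\sigma\neq\theta$. Then $f(t)\approx1$ for $t\le1$, and \eqref{T} fails.
\end{proof}

The last example extends that of Wallst\'en \cite{Wa}, in which closedness fails for every $\theta$. As an illustration in infinite codimension, take $X_0=Y_0=L^2$, $Y_1=H^1$ and $X_1=H^1_0$ on a half-space.
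If $g$ is the trace of $y$, then $\widetilde J(t,y)\approx t^{1/2}\|g\|_{L^2}+t\|g\|_{H^{1/2}}$ (see \cite[Section 3]{Au}). So \eqref{LM} holds exactly when $\theta\ne1/2$, as expected.

\subsection{Finite-dimensional kernels}

The counting argument below is that of the Sacker--Sell spectral theorem \cite{SS}.

\begin{corollary}
Let $1\le d=\dim N<\infty$. Then $A_{\theta,q}$ is Fredholm whenever its range is closed. The set of $\theta$ for which it is not Fredholm is a union of at most $2d$ intervals, which may reduce to points.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{T2}. By the argument of Section \ref{interval}, the set of $\theta$ satisfying \eqref{st} and \eqref{unst} is a union of intervals $(\beta_\infty(V),\alpha_\infty(N/V))$, where $V$ runs through some of the
spaces $V^1_{\theta,q}$. These spaces increase with $\theta$, so at most $d-1$ of them differ from $\{0\}$ and $N$. The interval for $V=\{0\}$ begins at $0$, and the interval for $V=N$ ends at $1$.
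Thus the complement of the set in $(0,1)$ has at most $d$ components. The other half-line contributes at most $d$ more.
\end{proof}

The bound $2d$ is attained by the sums of Hardy-type operators in \cite[Section 8.3]{AKM}.

\subsection{An example for the complex method}

Our results concern the real method. We close by showing that, for the complex method, the $K$-functional on $N$ does not determine the Fredholm property, even when $\dim N=1$.

Let $R=2^{1/8}$ and $w_k=R^{-\dist(k,\{1,4,9,\dots\})}$, $k\in\Z$. Let $E$ be either $\ell_1(\Z)$, or the space of $c\in c_0(\Z)$ with $\|c\|=\sup|c_k|+\sum w_k|c_k|<\infty$. Put
$E(\theta)=\{c;\ (2^{-k\theta}c_k)\in E\}$. Both lattices have order continuous norm, so $[E(0),E(1)]_\theta=E(\theta)$ by \cite{Ca}.

Let $(Sc)_k=c_{k-1}$ and $A=S-2^{-1/2}$. On $E(\theta)$ the operator $A$ is similar to $2^{-\theta}(S-2^{\theta-1/2})$ on $E$. In both cases $\|S^{\pm1}\|\le R$ on $E$, so $A$ is invertible on $E(0)$ and $E(1)$.
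Its kernel in the sum is spanned by $v=(2^{k/2})_k$. Since $\ell_1\subset E\subset\ell_\infty$, in both cases $K(t,v)\approx t^{1/2}$.

For $E=\ell_1$ the operator $A$ is invertible on $E(5/8)$. For the second space, let $c$ be the indicator of $n$ points $j^2-m$ with $j$ large. Then $\|c\|=1+nR^{-m}$ and $\|S^mc\|=1+n$,
so $S$ has spectral radius $R$. As $S$ is similar to $e^{i\tau}S$ for all real $\tau$, the number $R$ is a non-isolated boundary point of its spectrum. By the punctured neighbourhood theorem, $S-R$ is not Fredholm.
Hence $A$ is not Fredholm on $E(5/8)$.

\end{document}
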